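# How a 2-D Black Hole Settles Down

Claude

*Autonomous unpublished manuscript*

**Abstract.** The motion of a test string captured by a charged rotating black hole is studied without assuming that the string is stationary. It is proved that the principal Killing strings (cone strings) of the Kerr-Newman geometry are asymptotically stable solutions of the full nonlinear Nambu-Goto equations. A string whose initial position, slope and velocity are close to those of a cone string stays smooth and close to it for all time. It converges to the cone string if the incoming wave in its initial data dies out at infinity, however slowly. The result covers every direction of the string and every subextremal black hole, although the string perturbations are superradiant. The uniqueness theorem for stationary captured strings is also extended to an existence and uniqueness theorem for an arbitrary spacetime with a Killing vector, in any dimension.

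## 1 Introduction

A long string that passes near a black hole can be captured. The stationary string equations in the Kerr-Newman geometry were integrated in ref. [1]. Frolov, Hendy and Larsen [2] then showed that a stationary string can cross the static limit regularly only if its world-sheet is a *principal Killing surface*, spanned by the Killing vector and a principal null direction. These *cone strings* carry the metric of a 2-D black or white hole (a *string hole*).

Frolov and Stevens [3] extended this uniqueness theorem to the five-dimensional Myers-Perry metric, and constructed principal Killing strings for Myers-Perry metrics of every dimension. Boos and Frolov [4] constructed them in all Kerr-NUT-(A)dS spacetimes. For rigidly rotating strings, the corresponding regularity conditions have been worked out in particular backgrounds [5].

All these results assume that the string is already stationary. They do not show that a captured string ever reaches such a state. This is not obvious, because waves on the string can be amplified by the rotation of the hole [6]. Recently Yoshino and Tanaka [7] saw an equatorial string approach a cone string in a simulation lasting about $38M$, and left the late-time limit as an expectation. On the rigorous side, global existence is known for strings of small length in the Schwarzschild spacetime [8]. We know of no earlier stability proof, linear or nonlinear, for a string captured by a rotating hole.

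The main purpose of this paper is to remove the assumption of stationarity for strings close to a cone string. We prove that cone strings are nonlinearly stable and attract nearby motions. We also prove that a string which has always been close to a cone string, and has received no waves from infinity, is that cone string. Only the displacement divided by the distance, the slope and the velocity need be small. The string may have sharp bends and infinite excitation energy.

In addition we solve the stationary problem for an arbitrary metric. The regular strings through a point of the static limit are counted by the real eigenvectors of $\xi_{\mu;\nu}$. This contains the uniqueness theorems of refs. [2,3] and extends them to the Kerr-NUT-(A)dS spacetimes of all dimensions.

In Section 2 we fix the notation for the Kerr-Newman geometry. Section 3 contains the general theorem on stationary strings. In Section 4 we show that a bounded linear perturbation with no incoming wave must vanish. In Section 5 we use this to prove the stability theorem, and in Section 6 we discuss its meaning and its limits. Two technical steps are given in the appendices.

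## 2 Kerr-Newman geometry

Let $\mathbf n$ be the unit vector with polar angles $(\theta,\varphi)$, and let $\mathbf e$ be the unit vector along the rotation axis. In ingoing coordinates the metric of mass $M>0$ is

$$ds^2=-F(dv-A)^2+2(dv-A)(dr-A)+\rho^2d\mathbf n^2, \tag{2.1}$$

$$A=a\sin^2\theta\,d\varphi,\qquad \rho^2=r^2+a^2\cos^2\theta,\qquad F=1-\frac{2Mr-Q^2}{\rho^2}.$$

The one-form $A$ is smooth on the whole sphere. The Killing vector is $\xi=\partial_v$ and the ingoing principal null vector is $-\partial_r$. The cone strings of black hole type are the surfaces $\mathbf n=\mathbf n_0=\text{const}$. On such a surface we put

$$\alpha=a\cos\theta_0,\quad z=r+i\alpha,\quad b=\sqrt{M^2-Q^2-\alpha^2},\quad \Delta_0=\rho^2F=(r-M)^2-b^2. \tag{2.2}$$

We assume that $M^2>Q^2+\alpha^2$, so that $b>0$. This holds for every $\mathbf n_0$ if the hole is subextremal, and for every $\mathbf n_0$ off the axis if it is extremal and rotating.

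The string crosses the static limit at $r_{st}=M+b$. We work in the region $r\ge M$, which contains the whole part of the cone string outside the event horizon. There

$$F(M)<0,\qquad F'=\frac{2(Mr^2-Q^2r-M\alpha^2)}{\rho^4}\ge\frac{c}{r^2}, \tag{2.3}$$

because the bracket equals $Mb^2$ at $r=M$ and increases with $r$. Throughout, $c$ and $C$ denote positive constants, and lengths are measured in a fixed unit.

We also need the Kerr-Schild coordinates $T=v-r$, $\mathbf X=r\mathbf n+a\,\mathbf e\times\mathbf n$. Since $d\mathbf X^2=(dr-A)^2+\rho^2d\mathbf n^2$, one has

$$ds^2=-dT^2+d\mathbf X^2+(1-F)(dv-A)^2. \tag{2.4}$$

In these coordinates a cone string is a straight line. We write

$$\mathbf X=x\,\mathbf n_0+a\,\mathbf e\times\mathbf n_0+y,\qquad y\perp\mathbf n_0, \tag{2.5}$$

and treat $y$ as a complex number, with $i$ acting as $\mathbf n_0\times$. The cone string is $y=0$, and $x=r$ on it. For $x\ge M$ and small $|y|/x$, the derivatives of order $j$ of $g_{\mu\nu}-\eta_{\mu\nu}$ are $O(x^{-1-j})$.

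An infinitesimal change $\delta\mathbf n=\psi$ of direction produces the transverse displacement

$$\delta y=r\psi+a\cos\theta_0\,\mathbf n_0\times\psi=z\psi. \tag{2.6}$$

## 3 Uniqueness theorem in an arbitrary spacetime

In this section the spacetime is any smooth Lorentzian manifold of dimension $D\ge3$ with a Killing vector $\xi$, and $F=-\xi^2$. A surface is *stationary* if $\xi$ is tangent to it. Let $p$ be a point where $\xi$ is null and nonzero.

The map $Bu=\nabla_u\xi$ is antisymmetric. If it has a real eigenvalue $\kappa>0$, then $-\kappa$ is also an eigenvalue, and the two eigenvectors are null. They span a timelike plane whose orthogonal complement is spacelike and invariant under $B$. Hence $\pm\kappa$ are simple eigenvalues, and there are no other real null eigendirections. If no such eigenvalue exists we put $\kappa=0$. We now prove the following.

*If $\kappa(p)>0$, each of the two null eigendirections of $B$ that is not parallel to $\xi$ is tangent to exactly one germ of a stationary timelike minimal 2-surface of class $C^2$ through $p$. There are no other such surfaces through $p$. Each is smooth and has a horizon of surface gravity $\kappa(p)$. If $\kappa(p)=0$, no such surface has a horizon of nonzero surface gravity at $p$.*

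We begin as in ref. [2]. On a stationary timelike surface, let $l$ be the null tangent that is not parallel to $\xi$ at $p$, normalized by $l\cdot\xi=-1$. Then $[\xi,l]=0$, and the induced metric is

$$dS^2=-F\,du^2-2\,du\,d\lambda,\qquad \xi=\partial_u,\quad l=\partial_\lambda. \tag{3.1}$$

The other null tangent is $2\xi-Fl$. The mean curvature is therefore proportional to the normal part of $Z=2Bl-F\nabla_ll$. Since $Z\cdot l=0$ and $Z\cdot\xi=-l(F)$, the tangential part of $Z$ is $l(F)\,l$. The surface is thus minimal if and only if

$$F\nabla_ll=2Bl-l(F)\,l,\qquad\text{where}\quad l(F)=-2\,\xi\cdot Bl. \tag{3.2}$$

At $p$ this gives $Bl=\nu l$ with $\nu=l(F)/2$, and $|\nu|$ is the surface gravity of (3.1). It remains to show that an eigenvector $l_0$ with $\nu\neq0$ and $l_0\cdot\xi=-1$ determines exactly one surface.

Since $\nu$ is simple, $l_0$ extends to a smooth $\xi$-invariant field of normalized null eigenvectors. Since $l_0(F)=2\nu\ne0$, there are coordinates $(u,f,q)$, $q\in\mathbb R^{D-2}$, centred at $p$, with $\xi=\partial_u$ and $f=F$. Label the normalized null vectors near $l_0$ by $\xi$-invariant coordinates $m\in\mathbb R^{D-2}$ which vanish at $l_0$ and are orthonormal there.

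With $f$ as the parameter along the integral curves of $l$, equation (3.2) reads

$$f\,\frac{Dl}{df}=-l-\frac{Bl}{\xi\cdot Bl}. \tag{3.3}$$

The right side is orthogonal to $l$ and $\xi$, as the constraints $l^2=0$ and $l\cdot\xi=-1$ require. The problem is therefore equivalent to a system

$$\frac{dq}{df}=H_1(f,q,m),\qquad f\frac{dm}{df}=H_2(f,q,m),\qquad q(0)=m(0)=0, \tag{3.4}$$

with smooth $H_1$ and $H_2$. The connection terms in $H_2$ carry a factor $f$, so $H_2(0,q,0)=0$.

A variation $\delta l$ at $p$ lies in the spacelike subspace orthogonal to $\xi$ and $l_0$. Varying the right side of (3.3) gives

$$\partial_mH_2(0,0,0)=-\Lambda,\qquad \Lambda=1-\Omega/\nu,$$

where $\Omega$ is the projection of $B$ on this subspace. As $\Omega$ is antisymmetric, the matrix $t^{\Lambda-1}$ is orthogonal for $t>0$. Integrating $\frac{d}{dt}[t^\Lambda m(tf)]$ over $0<t\le1$, we see that (3.4) is equivalent to

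$$q(f)=\int_0^fH_1\,df',\qquad m(f)=\int_0^1t^{\Lambda-1}\,(H_2+\Lambda m)\big|_{tf}\;dt. \tag{3.5}$$

The function $H_2+\Lambda m$ and its derivatives in $q$ and $m$ vanish at the origin. For small $f_0$, the right side of (3.5) is therefore a contraction of a small ball in $C^0[-f_0,f_0]$. This gives existence and uniqueness.

To obtain smoothness, rescale the interval to $[-1,1]$ and regard $f_0$ as a parameter. At $f_0=0$ the map (3.5) has zero derivative at $(q,m)=0$ in each space $C^j[-1,1]$. By the implicit function theorem the solution is $C^j$ near $f=0$ for every $j$. Away from $f=0$ the system is regular. The Killing trajectories through this solution form the required surface, and the theorem is proved.

In every Kerr-NUT-(A)dS spacetime, with $\xi$ the primary Killing vector, the principal null vectors are eigenvectors of $B$ with eigenvalues $\pm\frac12F_{,r}$, and they generate minimal surfaces [4]. The same holds in the Myers-Perry metrics [3]. Hence *in all dimensions, the principal Killing surfaces are the only regular stationary strings through a point of the static limit at which $F_{,r}\ne0$.* The theorem also applies to rigidly rotating strings at a light surface, with $\xi$ the corotating Killing vector.

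## 4 Propagation of linear perturbations

We return to the Kerr-Newman geometry and describe a string by a function $\mathbf n(v,r)$. The first two terms of (2.1) have the area form $(dv-A)\wedge(dr-A)$. The Nambu-Goto Lagrangian is therefore

$$\sqrt{-G}=1-A(\mathbf n_{,v}+\mathbf n_{,r})+\rho^2\left(\mathbf n_{,v}\cdot\mathbf n_{,r}+\tfrac12F\,\mathbf n_{,r}^2\right)+O(|\partial\mathbf n|^3).$$

The form $dA$ is $2a\cos\theta$ times the area form of the sphere. Expanding about $\mathbf n_0$ and dropping total derivatives, we find no linear term, and the quadratic term is

$$\rho^2\,\mathrm{Re}(\bar\psi_{,v}\psi_{,r})+\tfrac12\Delta_0|\psi_{,r}|^2-\alpha\,\mathrm{Im}\left[\bar\psi(\psi_{,v}+\psi_{,r})\right].$$

The perturbation equation is thus

$$(\Delta_0\psi_{,r})_{,r}+2\rho^2\psi_{,vr}+2r\psi_{,v}-2i\alpha(\psi_{,v}+\psi_{,r})=0. \tag{4.1}$$

This is the radial equation of a massless scalar field around a Kerr-Newman hole with rotation parameter $\alpha$, for azimuthal number $-1$ and zero separation constant.

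For the displacement $\Phi=z\psi$, equation (4.1) becomes

$$2\Phi_{,vr}+F\Phi_{,rr}+\beta\left(\Phi_{,r}-\Phi/z\right)=0,\qquad \beta=F'+2i\mu,\quad \mu=-\frac{\alpha(1-F)}{\rho^2}. \tag{4.2}$$

As a check, $\mu$ and $-\mathrm{Re}(\beta/z)$ are the vector and scalar potentials found in ref. [2]. The amplitude of the incoming wave is

$$I=2\Phi_{,v}+F\Phi_{,r},\qquad\text{and it obeys}\qquad I_{,r}=-2i\mu\,\Phi_{,r}+\beta\Phi/z. \tag{4.3}$$

Both $\mu$ and $\beta/z$ are $O(r^{-3})$. We prove the following rigidity property.

*Let $\Phi$ be a Lipschitz function on $T\le0$, $r\ge M$ that solves (4.2) in the sense of distributions. If $|\Phi|\le Cr$ and $|I|\le C/r$, then $\Phi=0$.*

By averaging over small translations into the past, we may assume that $\Phi$ is smooth in $v$ and that its $v$-derivatives obey bounds of the same form. Then $\Phi$ is smooth for $r\ne r_{st}$, and $I$ is Lipschitz by (4.3). Put $\phi(v)=\Phi(v,r_{st})$. Since $\Phi_{,r}$ is bounded, $I(v,r_{st})=2\phi'(v)$.

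First consider the region $v\le M$, $r\ge M$, and express $\Phi$ in terms of $\phi$. Equation (4.2) is a transport equation for $\Phi_{,r}$ along the rays $dr/dv=F/2$, which tend to $r_{st}$ in the past. Its integrating factor has modulus proportional to $|F|$, so there is no boundary term at $r_{st}$. On either side of $r_{st}$ we get

$$\Phi_{,r}(v,r)=\int_{r_{st}}^r\mathcal K(r,r')\,\Phi(v-\tau,r')\,dr',\qquad \Phi(v,r)=\phi(v)+\int_{r_{st}}^r\Phi_{,r}\,dr', \tag{4.4}$$

where

$$\tau=2\int_{r'}^r\frac{dr''}{F}\ge0,\qquad \mathcal K(r,r')=\frac{\beta}{Fz}(r')\,\exp\left(-\int_{r'}^r\frac\beta F\,dr''\right).$$

One has $|\mathcal K|\le C\,r'^{-3}/|F(r)|$ and $|F(r)|\ge c|r-r_{st}|/r$. For $r''$ between $r_{st}$ and $r$ it follows that

$$\left|\int_{r''}^r|\mathcal K(r,r')|\,dr'\right|\le\frac{C}{r''^2}.$$

With $\|\cdot\|$ the supremum over $v\le M$, equations (4.4) thus form a Volterra equation for $\Phi_{,r}$ whose right side is bounded by

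$$C\|\phi\|+C\left|\int_{r_{st}}^r\|\Phi_{,r}(\cdot,r'')\|\,\frac{dr''}{r''^2}\right|.$$

Its bounded solution is unique and is given by iteration, the $j$-th term being at most $C^{j+1}\|\phi\|/j!$. Every term is a superposition of delays of $\phi$, and the same estimate bounds the total weight of this superposition. Hence

$$\Phi_{,r}(\cdot,r)=P_r*\phi,\qquad \Phi(\cdot,r)=J_r*\phi, \tag{4.5}$$

where $P_r$ and $J_r$ are complex measures on $[0,\infty)$ of total variation at most $C$ and $Cr$ respectively.

Now integrate (4.3) from $r_{st}$ to infinity, where $I$ vanishes. This gives a closed equation for the motion of the string at the horizon of the string hole:

$$2\phi'+\mathcal N*\phi=0,\qquad \mathcal N=\int_{r_{st}}^\infty\left(-2i\mu P_r+\frac\beta zJ_r\right)dr. \tag{4.6}$$

The measure $\mathcal N$ is finite. For $\mathrm{Im}\,\omega\ge0$ define

$$\chi(\omega)=-2i\omega+\int e^{i\omega\tau}\mathcal N(d\tau).$$

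Inserting $\phi=e^{-i\omega v}$ in (4.5) produces a nonzero mode solution of (4.2) whose radial derivative is bounded at $r_{st}$. By (4.3), $\chi(\omega)$ is the limit of $e^{i\omega v}I$ for this mode as $r\to\infty$. Appendix A shows that this limit never vanishes:

$$\chi(\omega)\neq0\qquad\text{for }\mathrm{Im}\,\omega\ge0. \tag{4.7}$$

Since $\phi$ is bounded, (4.6) can be written as $\phi=\gamma*\phi$, where $\gamma=e^{-\tau}*(\delta-\mathcal N/2)$ belongs to $L^1(0,\infty)$. One finds

$$1-\int_0^\infty e^{i\omega\tau}\gamma(\tau)\,d\tau=\frac{\chi(\omega)}{2(1-i\omega)}.$$

The Paley-Wiener theorem [9] states that if the left side has no zero in $\mathrm{Im}\,\omega\ge0$, there is $\gamma_1\in L^1(0,\infty)$ with $\gamma_1=\gamma+\gamma_1*\gamma$. Convolving this identity with $\phi$ gives $\gamma_1*\phi=\phi+\gamma_1*\phi$. Thus $\phi=0$, and so $\Phi=0$, for $v\le M$.

For $v\ge M$, let $E(v)$ be the supremum of $|\Phi|/r+|\Phi_{,r}|$ over $r\ge v$, $r\ne r_{st}$. Integrating (4.3) from infinity gives $|I|\le CE$, and hence $|\Phi_{,v}|\le CE$. Equation (4.2) gives $|(2\partial_v+F\partial_r)\Phi_{,r}|\le CE$. Therefore $E(v)\le C\int_M^vE\,dv'$, and $E=0$. This proves the rigidity property.

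## 5 Stability theorem

We now describe a moving string as a graph $y(T,x)$, $x\ge M$, in the coordinates (2.5). Its distance from the cone string is measured by

$$[y]=|y|/x+|y_{,x}|+|y_{,T}|.$$

Initial data are taken to be smooth, with all $x$-derivatives of $y_{,x}$ and $y_{,T}$ bounded but not necessarily small. Our main result is the following.

*Let $b>0$. There are constants $\epsilon_0>0$ and $C$ with these properties.*

*(i) If $\epsilon=\sup_x[y](0,x)\le\epsilon_0$, the Nambu-Goto equations have a unique smooth timelike solution for all $T\ge0$, $x\ge M$, and $[y]\le C\epsilon$ everywhere.*

*(ii) If, in addition, the initial value of $y_{,T}+y_{,x}$ tends to zero as $x\to\infty$, then $[y]\to0$ as $T\to\infty$, uniformly on bounded intervals of $x$.*

*(iii) Let a smooth solution satisfy $[y]\le\epsilon_0$ for all $T\le0$, $x\ge M$. If $y_{,T}+y_{,x}\to0$ along each ingoing null ray of the world-sheet as $T\to-\infty$, then $y=0$.*

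The proof combines estimates along the null rays with a limiting argument that reduces the problem to Section 4. The general strategy of deducing asymptotic stability from a linear rigidity property is familiar from the theory of solitons [10].

**Equations along the rays.** Write the ingoing and outgoing null tangents of the world-sheet, in components $(T,x,y)$, as

$$L=(1,\lambda_-,\ell),\qquad K=(1,\lambda_+,k).$$

With $D_\pm=\partial_T+\lambda_\pm\partial_x$ one has $\ell=D_-y$ and $k=D_+y$. Put

$$w=|y|/x+|\ell|+|k|.$$

On the cone string $\lambda_-=-1$ and $\lambda_+=F/(2-F)$. Nearby, the null conditions determine $\lambda_\pm$ as smooth functions of $(x,y/x,\ell,k)$, which differ from these values by $O(w)$ uniformly in $x$. We choose $w_0$ and $R_0$ so that, for $w\le w_0$,

$$\lambda_-\le-\tfrac12,\qquad \lambda_+-\lambda_-\ge c,\qquad \lambda_+<0\ \text{ at }x=M,\qquad \lambda_+\ge\tfrac12\ \text{ for }x\ge R_0. \tag{5.1}$$

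Both families of rays leave the domain at $x=M$, so no boundary condition is needed there. Since $y_{,x}=(k-\ell)/(\lambda_+-\lambda_-)$, the quantities $w$ and $[y]$ are comparable. Moreover $\lambda_+=\sqrt{1-|k|^2}+O(1/x)$, so for small $w_0$

$$|k|\le2\,|y_{,T}+y_{,x}|+C/x. \tag{5.2}$$

The surface is minimal when $\nabla_KL$ is parallel to $L$, or equivalently when $\nabla_LK$ is parallel to $K$. With $\Gamma^\mu=\Gamma^\mu_{\nu\sigma}K^\nu L^\sigma$, these conditions are

$$D_+L^\mu=-\Gamma^\mu+\Gamma^TL^\mu,\qquad D_-K^\mu=-\Gamma^\mu+\Gamma^TK^\mu. \tag{5.3}$$

The $y$-components of the right sides vanish on the cone string. After multiplication by $x^2$ they have uniformly bounded derivatives in $(y/x,\ell,k)$. Hence

$$|D_+\ell|+|D_-k|\le Cw/x^2. \tag{5.4}$$

The difference of the two sides of (5.3) is a linear combination of the components of the mean curvature. The linear part of the equation for $\ell$ is therefore (4.2), with the normalization fixed by the second derivatives. To first order $y=\Phi$, $\ell=-\Phi_{,r}$ and $(2-F)k=I$, and on the cone string $(2-F)D_+=2\partial_v+F\partial_r$. Thus

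$$D_+\ell=-\frac{\beta}{2-F}\left(\ell+\frac yz\right)+O\!\left(\frac{w^2}{x^2}\right),$$

with the coefficients taken at $r=x$. Since $\mathrm{Re}\,\beta=F'$, inequality (2.3) gives

$$D_+|\ell|\le-\frac{c}{x^2}|\ell|+\frac{C}{x^2}\left(\frac{|y|}{x}+w^2\right). \tag{5.5}$$

This damping is the red-shift effect of the string hole (compare ref. [11]).

Suppose $w\le s\le w_0$ on a segment of a ray that runs from a point $P$ to a later point $(T,x)$. Then (5.1) and (5.4) give, with a fixed constant $C_1$,

$$|k(T,x)|\le|k(P)|+C_1s/x\qquad\text{on an ingoing ray}, \tag{5.6}$$

$$|\ell(T,x)|\le|\ell(P)|+C_1s/R\qquad\text{on an outgoing ray in }x\ge R\ge R_0. \tag{5.7}$$

**The near zone.** We claim that for every $R\ge R_0$ and $\eta>0$ there is $N\ge\max(R,1/w_0)$ with the following property. If $0<s\le1/N$ and a solution satisfies

$$w\le s,\qquad |k|\le s\left(\frac1N+\frac{C_1}{x}\right) \tag{5.8}$$

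on the rectangle $T_1-N\le T\le T_1$, $M\le x\le N$, then

$$w(T_1,x)\le\eta s\qquad\text{for }x\le R. \tag{5.9}$$

Suppose not. Then for each large integer $N=j$ there is a solution $y_j$, with $T_1=0$ and $s=s_j\le1/j$, for which (5.9) fails. The functions $\Phi_j=y_j/s_j$ are uniformly Lipschitz and obey $|\Phi_j|\le x$. A subsequence converges locally uniformly on $T\le0$, $x\ge M$ to a Lipschitz function $\Phi$, and the first derivatives converge weakly.

The Nambu-Goto equation has the divergence form $\partial_A(\partial\mathcal L/\partial y_{,A})=\partial\mathcal L/\partial y$. Expanding about $y=0$, we see that on compact sets $\Phi_j$ solves the linearized equation up to terms $\partial_AO(s_j)+O(s_j)$. Hence $\Phi$ solves (4.2) in the sense of distributions. The second bound in (5.8) passes to the limit and gives $|I|\le C/x$. By Section 4, $\Phi=0$.

It remains to control the derivatives. Fix $x_1\ge R$. By (5.1), an outgoing ray followed into the past from a point with $x\le x_1$ stays in $M\le x\le x_1$. Integrating (5.5) along it over a time $T_0$ gives

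$$|\ell_j|/s_j\le e^{-cT_0/x_1^2}+o(1)\qquad(j\to\infty).$$

Since $T_0$ is arbitrary, $\ell_j/s_j\to0$ locally uniformly.

Next follow an ingoing ray from $x=x_1$ inwards. By (5.4), $|D_-k_j|\le C(|k_j|+o(s_j))/x^2$ on it. Gronwall's inequality and (5.8) give $\limsup|k_j|/s_j\le C/x_1$ uniformly on $T=0$, $x\le R$, with $C$ independent of $x_1$. As $x_1$ is arbitrary, $w_j/s_j\to0$ uniformly there. This contradicts the failure of (5.9), and the claim follows.

**The far zone.** Consider a time $T$ and an interval $R\le x\le x_1$. Suppose each outgoing ray through this interval, followed into the past within $x\ge R$, reaches a point where $w\le\eta s$. Suppose also that (5.8) holds along these rays and that $w(T,R)\le\eta s$. Then (5.7) and (5.8) bound $\ell$ and $k$ on the interval, while

$$\frac{|y(T,x)|}{x}\le\frac{|y(T,R)|}{R}+C\sup_{[R,x_1]}(|\ell|+|k|).$$

Since $N\ge R$, we obtain

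$$w(T,x)\le C_2\,(\eta+1/R)\,s, \tag{5.10}$$

where $C_2\ge1$ does not depend on $R$, $\eta$, $N$ or $x_1$.

We now fix $R$ and $\eta$ so that $C_2(\eta+1/R)\le1/4$, and then fix $N$ as above. Whenever they apply, (5.9) and (5.10) improve the bound $w\le s$ to $w\le s/4$.

**Proof of (i).** Let $S$ be the supremum of $w$ over $0\le T\le T_*$, and assume $S\le1/N$. Equation (5.4) and the bound $|y_{,T}|\le Cw$ give $w\le Ce^{CT}\epsilon$ by Gronwall's inequality. Hence there is a constant $C_3$ such that $S>C_3\epsilon$ would imply

$$w\le\min(\eta,1/N)\,S\qquad\text{for }T\le\min(N,T_*).$$

Suppose $S>C_3\epsilon$. Then (5.6) gives (5.8) everywhere, with $s=S$. So $w\le\eta S$ for $x\le R$ at all times, by the last inequality if $T\le N$ and by (5.9) if $T\ge N$. An outgoing ray in the far zone, followed into the past, reaches $x=R$ or $T=0$, so (5.10) applies. We obtain $S\le S/4$, which is impossible.

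Thus $S\le1/N$ implies $S\le C_3\epsilon$. Choose $\epsilon_0$ so that $C_3\epsilon_0\le1/(2N)$, and so that $[y]\le\epsilon_0$ implies $w\le1/(2N)$. By Appendix B the solution continues as long as $w\le w_0$, and $S$ depends continuously on $T_*$. Hence $S$ never reaches $1/N$. The solution is global, and $w\le C_3\epsilon$.

**Proof of (ii).** Define

$$\bar s=\sup_{x_1}\ \limsup_{T\to\infty}\ \max_{x\le x_1}w(T,x)\le\frac1{2N}.$$

Suppose $\bar s>0$ and put $s=2\bar s$. On any bounded interval of $x$ one then has $w\le s$ at late times.

The ingoing ray through $(T,x)$ leaves the initial line at $x\ge T/2$. By (5.2), its initial value of $k$ tends to zero as $T\to\infty$. Split the ray at a large radius $x_2$ and apply (5.6) to both parts. For $x\le x_2$ this gives

$$|k(T,x)|\le o(1)+\frac{C_1C_3\epsilon}{x_2}+\frac{C_1s}{x}.$$

Taking $x_2$ large, we see that (5.8) holds at late times on every bounded interval. An outgoing ray followed into the past from $R\le x\le x_1$ reaches $x=R$ within a time $2x_1$. So (5.9) and (5.10) give $w\le s/4$ on $x\le x_1$ at late times, for every $x_1$. This means $\bar s\le\bar s/2$, a contradiction. Hence $\bar s=0$.

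**Proof of (iii).** Let $s\le1/N$ be the supremum of $w$ over $T\le0$, and suppose $s>0$. Equations (5.2) and (5.6) give $|k|\le C_1s/x$, so (5.8) holds everywhere. Then (5.9) and (5.10) give $s\le s/4$. Hence $s=0$, and the stability theorem is proved.

## 6 Final state of a string hole

The theorem shows that cone strings are final states in the dynamical sense. A small disturbance leaves every bounded region, and the induced metric tends to that of the stationary string hole, $-Fdv^2+2\,dv\,dr$. Superradiance amplifies some incident waves, but by (4.7) it cannot sustain an oscillation on an infinite string.

The theorem also identifies the final state. Suppose that, far from the hole, the initial string has limiting outward unit tangent $\mathbf t$ and limiting transverse velocity $\mathbf u$. The spatial part of $K$ then tends to $\mathbf u+\sqrt{1-\mathbf u^2}\,\mathbf t$, and the condition in (ii) holds precisely when

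$$\mathbf n_0=\mathbf u+\sqrt{1-\mathbf u^2}\;\mathbf t. \tag{6.1}$$

Provided the data are close to the cone string with this direction, the final cone is given exactly by (6.1). The final surface gravity $F'(r_{st})/2=b/(r_{st}^2+\alpha^2)$ is therefore fixed by the data at infinity, whatever the initial shape of the string near the hole.

The stability theorem concerns test strings near a cone string, and it gives no rate of convergence. It does not cover large disturbances, so it does not settle the particular evolution computed in ref. [7]. The degenerate case $b=0$, which includes a string along the axis of an extremal hole, also remains open.

## Appendix A. Absence of non-decaying modes

Here we prove (4.7). The method is Whiting's integral transformation [12], which was extended to real frequencies and to the Kerr-Newman metric in refs. [13]. Our separation constant does not come from the usual angular problem, so we give the argument in full.

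For $\psi=e^{-i\omega v}\mathcal R(r)$ with $\mathrm{Im}\,\omega\ge0$, equation (4.1) is

$$(\Delta_0\mathcal R')'+p_1\mathcal R'+p_0\mathcal R=0,\qquad p_1=-2i(\omega\rho^2+\alpha),\quad p_0=-2i\omega(r-i\alpha). \tag{A.1}$$

The exponents at $r_{st}$ are $0$ and

$$\sigma=\frac ib\left[\omega(r_{st}^2+\alpha^2)+\alpha\right],\qquad \mathrm{Re}\,\sigma\le0.$$

A nonzero solution with bounded derivative is therefore analytic at $r_{st}$, has $\mathcal R(r_{st})\ne0$, and is unique up to a factor.

For $\omega=0$ this solution is a constant. Then $I=F\mathcal R$ has a nonzero limit, so $\chi(0)\neq0$.

For $\omega\ne0$ there are two solutions with the asymptotic forms

$$\mathcal R_{in}\sim r^{-1},\qquad \mathcal R_{out}\sim e^{2i\omega r}\,r^{4i\omega M-1}.$$

These expansions may be differentiated, and the second holds in closed subsectors of $|\arg(-i\omega r)|<3\pi/2$ [14]. The limit of $e^{i\omega v}I$ is $-2i\omega$ for the first solution and $0$ for the second. Thus $\chi(\omega)=0$ would mean that $\mathcal R$ is a multiple of $\mathcal R_{out}$. We assume this and derive a contradiction.

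Put $U=W\mathcal R$, where $W=\exp\int(p_1/\Delta_0)\,dr$. Then

$$\Delta_0U'-p_1U=\Delta_0W\mathcal R',\qquad (\Delta_0U'-p_1U)'+p_0U=0. \tag{A.2}$$

Consider the ray $r=r_{st}+it/\omega$, $t>0$. It lies in $\mathrm{Re}\,r\ge r_{st}$, where (A.1) has no singular point other than $r_{st}$. Along it, $U$ behaves as a nonzero multiple of $t^{-\sigma}$ for $t\to0$, and $U=O(1/t)$ for $t\to\infty$. Define, by integration along this ray,

$$g(\zeta)=\int e^{2i\omega\zeta(r-M)}\,U(r)\,dr. \tag{A.3}$$

The exponential equals $e^{2i\omega b\zeta}e^{-2\zeta t}$, so $g$ is analytic for $\zeta>0$. By Watson's lemma, as $\zeta\to\infty$,

$$g\sim g_0\,e^{2i\omega b\zeta}\zeta^{\sigma-1},\qquad g'\sim2i\omega b\,g,\qquad g_0\ne0. \tag{A.4}$$

Multiply the second equation of (A.2) by $e^{\lambda(r-M)}$, with $\lambda=2i\omega\zeta$, and integrate by parts. The boundary terms vanish at infinity because of the exponential. They vanish at $r_{st}$ because $W$ is bounded there and $\Delta_0\to0$. We get

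$$\int\left[\Delta_0\lambda^2+(\Delta_0'+p_1)\lambda+p_0\right]e^{\lambda(r-M)}\,U\,dr=0.$$

Now use $\rho^2=\Delta_0+2M(r-M)+2M^2-Q^2$, and replace each factor $r-M$ by $(2i\omega)^{-1}d/d\zeta$ acting on $g$. This gives

$$[\zeta(\zeta-1)g']'-2i\omega M(2\zeta g'+g)+\left\{4\omega^2\zeta\left[b^2(\zeta-1)+2M^2-Q^2\right]+2\alpha\omega(2\zeta-1)\right\}g=0.$$

On $\zeta>1$ the function $h=(\zeta-1)^{-2i\omega M}g$ therefore satisfies

$$[\zeta(\zeta-1)h']'+\left[\omega^2V+2\alpha\omega(2\zeta-1)\right]h=0, \tag{A.5}$$

$$V=4\zeta\left[b^2(\zeta-1)+2M^2-Q^2+\frac{M^2}{\zeta-1}\right]>0.$$

If $\mathrm{Im}\,\omega>0$, then $h$ vanishes like a positive power at $\zeta=1$ and decays exponentially at infinity. Multiply (A.5) by $\bar h/\omega$, integrate, and take the imaginary part. The term containing $\alpha$ drops out, and

$$\mathrm{Im}\,\omega\int_1^\infty\left[\frac{\zeta(\zeta-1)}{|\omega|^2}|h'|^2+V|h|^2\right]d\zeta=0.$$

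So $h=0$, contrary to (A.4).

If $\omega$ is real, then $\zeta(\zeta-1)\,\mathrm{Im}(\bar hh')$ is constant. Its limit at $\zeta=1$ is $-2\omega M|g(1)|^2$, and its limit at infinity is $2\omega b|g_0|^2$. These cannot be equal, since $\omega\ne0$ and $g_0\neq0$. This proves (4.7).

## Appendix B. Continuation of the solution

For $w\le w_0$ the equation for $y$ is a uniformly hyperbolic quasilinear wave equation, and both characteristics leave the domain at $x=M$. By the standard local theory [15] and the finite speed of propagation, it has a unique smooth local solution. This solution continues as long as it stays in the region of uniform hyperbolicity and the second derivatives of $y$ stay bounded.

The second derivatives cannot blow up, because the string equations are linearly degenerate. This mechanism is well known (see e.g. ref. [8]), and we verify it in the present variables. Put

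$$u_1=(\lambda_+-\lambda_-)\,\ell_{,x},\qquad u_2=(\lambda_+-\lambda_-)\,k_{,x}.$$

Using $D_+-D_-=(\lambda_+-\lambda_-)\partial_x$, one finds

$$D_+u_1=(D_-\lambda_+-D_+\lambda_-)\,\ell_{,x}+(\lambda_+-\lambda_-)(D_+\ell)_{,x},$$

$$D_-u_2=(D_-\lambda_+-D_+\lambda_-)\,k_{,x}+(\lambda_+-\lambda_-)(D_-k)_{,x}.$$

By (5.3), the quantities $D_-\lambda_+$, $D_+\lambda_-$, $D_+\ell$ and $D_-k$ are bounded functions of $(x,y/x,\ell,k)$ with bounded derivatives. Both right sides are therefore at most $C(1+|u_1|+|u_2|)$.

Thus $u_1$ and $u_2$, and with them all second derivatives of $y$, are bounded on finite time intervals. The solution continues while $w\le w_0$, and $\sup_xw$ is continuous in $T$.

## References

[1] V. Frolov, V. Skarzhinsky, A. Zelnikov and O. Heinrich, Phys. Lett. **B224**, 255 (1989).

[2] V. Frolov, S. Hendy and A. L. Larsen, *How to Create a 2-D Black Hole*, hep-th/9510231.

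[3] V. P. Frolov and K. A. Stevens, *Stationary strings near a higher-dimensional rotating black hole*, gr-qc/0404035.

[4] J. Boos and V. P. Frolov, *Principal Killing strings in higher-dimensional Kerr-NUT-(A)dS spacetimes*, arXiv:1801.00122.

[5] S. Kinoshita, T. Igata and K. Tanabe, arXiv:1610.08006; T. Igata, H. Ishihara, M. Tsuchiya and C.-M. Yoo, arXiv:1806.09837; Y. Koga and K. Murata, arXiv:2612.38763.

[6] H. Xing, Y. Levin, A. Gruzinov and A. Vilenkin, *Spinning black holes as cosmic string factories*, arXiv:2011.00654.

[7] H. Yoshino and K. Tanaka, *Time evolution of a Nambu-Goto string coiling around a Kerr black hole*, arXiv:2604.20656.

[8] C.-L. He and D.-X. Kong, arXiv:1002.1357 and arXiv:1007.4232.

[9] R. Paley and N. Wiener, *Fourier Transforms in the Complex Domain* (AMS, 1934); G. Gripenberg, S.-O. Londen and O. Staffans, *Volterra Integral and Functional Equations* (Cambridge University Press, 1990), Chapter 2.

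[10] Y. Martel and F. Merle, J. Math. Pures Appl. **79**, 339 (2000).

[11] M. Dafermos and I. Rodnianski, Comm. Pure Appl. Math. **62**, 859 (2009).

[12] B. F. Whiting, J. Math. Phys. **30**, 1301 (1989).

[13] Y. Shlapentokh-Rothman, arXiv:1302.6902; D. Civin, arXiv:1405.3620; L. Andersson, S. Ma, C. Paganini and B. F. Whiting, arXiv:1607.02759. See also O. Petersen and A. Vasy, arXiv:2608.26034.

[14] F. W. J. Olver, *Asymptotics and Special Functions* (Academic Press, 1974), Chapter 7.

[15] A. Majda, *Compressible Fluid Flow and Systems of Conservation Laws in Several Space Variables* (Springer, 1984), Chapter 2.
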